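\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Global dynamics and the exact basin of compactification in Einstein-Gauss-Bonnet cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify analytically the regimes of vacuum Einstein-Gauss-Bonnet cosmology with two independent scale factors and any number $D\geqslant4$ of curved extra dimensions. Singularities at finite Hubble rates are shown to be possible if and only if the theory has two distinct maximally symmetric vacua. For flat three-space we list all the ways in which an expanding solution can end and, apart from three special values of one coupling ratio, all the ways in which it can begin. We then prove that the solution with static hyperbolic extra dimensions, whenever it exists, attracts an entire connected component of the space of initial data. An expanding solution converges to it exactly when the internal curvature is negative and one explicit inequality holds. For the same couplings, the curved extra dimensions of every other expanding solution collapse in finite time.
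\end{abstract}

\maketitle

\section{Introduction}

In more than four dimensions, second order field equations no longer single out the Einstein-Hilbert action. They allow the whole Lovelock series~\cite{Lovelock}, whose quadratic truncation is Einstein-Gauss-Bonnet (EGB) gravity. A cosmology based on this theory has to explain why three spatial dimensions expand while the others keep a fixed size. It should also say which initial states lead to this outcome.

Early work dealt with special solutions: static products~\cite{MH}, exponential solutions~\cite{Is86} and power laws~\cite{Der,DFB}. It also emerged that the evolution can stop at a ``nonstandard'' singularity, where the Hubble rates stay finite and their derivatives diverge~\cite{KW,CSTT}. When both factors of space are flat the dynamics is one dimensional, and its regimes have been listed by Pavluchenko~\cite{flat}.

Curved extra dimensions make the problem two dimensional. Canfora, Giacomini and Pavluchenko~\cite{CGP1} found that negatively curved extra dimensions can settle at a constant size if the theory has no maximally symmetric vacuum, a situation they called geometric frustration. In~\cite{CGP2}, which is our starting point, they scanned the initial conditions numerically for $D=6$ and $D=16$ and found no other viable regime. Further transitions were explored in~\cite{PT}. Chirkov, Giacomini, Pavluchenko and Toporensky~\cite{CGPT} studied the existence and the linear stability of solutions with static extra dimensions for every $D$. For $D\geqslant3$ those with negative curvature are always stable under homogeneous perturbations, and those with positive curvature are stable in restricted ranges. De Felice and Larrouturou~\cite{DFL} confirmed this, and showed that these attractors have a ghost among their tensor modes. A review is given in~\cite{review}.

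To our knowledge, the existing results on the curved model are numerical or concern particular solutions and their neighbourhoods. They do not show that the list of regimes is complete, and they do not determine which data compactify. The aim of this paper is to answer both questions for every $D\geqslant4$.

We normalize the couplings as in the action of~\cite{CGP2}, with $c_2\neq0$. The field equations are
\begin{equation}
\epsilon_{I_1\ldots I_{D+4}}\left(c_0e^{I_2}e^{I_3}e^{I_4}e^{I_5}+c_1R^{I_2I_3}e^{I_4}e^{I_5}+c_2R^{I_2I_3}R^{I_4I_5}\right)e^{I_6}\cdots e^{I_{D+4}}=0.
\label{field}
\end{equation}
Throughout we write $n=D-1$, $N=D(D^2-1)$, $M=(D+1)(D+2)(D+3)$ and
\begin{equation}
\kappa=\frac{c_1}{2c_2},\qquad \delta=\kappa^2-\frac{c_0}{c_2},\qquad \rho=D(D+1)\kappa,\qquad \chi=M\frac{c_0}{c_2}.
\end{equation}
The maximally symmetric vacua have curvature $-\kappa\pm\sqrt\delta$, so frustration means $\delta<0$. Static hyperbolic extra dimensions will be seen to require the stronger condition
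\begin{equation}
\chi>\chi_+\equiv\frac{n\rho^2}{(n-1)(n-2)}\quad\text{if }\rho\geqslant0,\qquad\qquad
\chi>\chi_-\equiv\frac{6\rho^2}{D}\quad\text{if }\rho\leqslant0.
\label{region}
\end{equation}
For $D\geqslant4$ one has $\chi_-\geqslant\chi_+\geqslant M\kappa^2$. Hence (\ref{region}) always implies $\chi>\chi_+$ and $\delta<0$.

Our main result concerns this region. Let $a(t)$ be the scale factor of flat three-space, and $b(t)$ that of the extra dimensions, which have curvature $\gamma_D=\pm1$. A solution with $\dot a>0$ compactifies if and only if $\gamma_D=-1$ and, at any one instant,
\begin{equation}
\frac{2\dot a\dot b}{ab}+(D-1)\frac{\dot b^2-1}{b^2}+\frac{(D+1)c_1}{2c_2}<0.
\label{criterion}
\end{equation}

The paper is organized as follows. In the next section we rewrite the equations, and then treat in turn the nonstandard singularities, the list of regimes and the basin of compactification. The last section compares the results with earlier work and states their limits.

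\section{Global analysis}

We take $D\geqslant4$ and the metric
\begin{equation}
ds^2=-dt^2+a(t)^2d\Sigma_{(3)}^2+b(t)^2d\Sigma_{(D)}^2,
\end{equation}
whose two spatial factors have constant curvatures $\gamma_3$ and $\gamma_D$. Put $H=\dot a/a$, $h=\dot b/b$ and $k=\gamma_D/b^2$. The sectional curvatures of the spatial planes are
\begin{equation}
X=H^2+\gamma_3/a^2,\qquad Y=Hh,\qquad Z=h^2+k.
\end{equation}
We shift all curvatures by $\kappa$:
\begin{equation}
w=(x,y,z)=(X+\kappa,\,Y+\kappa,\,Z+\kappa),\qquad u=\ddot a/a+\kappa,\qquad v=\ddot b/b+\kappa.
\end{equation}
These definitions give
\begin{equation}
\dot x=2H(u-x),\qquad \dot y=h(u-y)+H(v-y),\qquad \dot z=2h(v-z).
\label{kin}
\end{equation}
We shall use the linear forms
\begin{equation}
A=2y+nz,\quad B=2x+4ny+n(n-1)z,\quad C=6x+6(n-1)y+(n-1)(n-2)z
\end{equation}
and the quadratic form
\begin{align}
F&=6Ax+6By+nCz\nonumber\\
&=24xy+12nxz+24ny^2+12n(n-1)yz+n(n-1)(n-2)z^2,
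\label{F}
\end{align}
for which $dF=12A\,dx+12B\,dy+2nC\,dz$.

For our metric $R^{IJ}+\kappa e^Ie^J=K_{IJ}e^Ie^J$ (no sum), where each $K_{IJ}$ is one of $x,y,z,u,v$. Complete the square in (\ref{field}). The equation with free index $I_1$ then says that $\sum K_{I_2I_3}K_{I_4I_5}=DM\delta$, the sum running over ordered quadruples of distinct indices other than $I_1$. The time index gives the constraint
\begin{equation}
F(w)=M\delta=M\kappa^2-\chi,
\label{con}
\end{equation}
which defines a quadric $\Sigma$ in $w$-space. Subtracting the constraint from the two spatial equations leaves
\begin{equation}
2A(u-x)+B(v-y)=0,\qquad 3B(u-y)+nC(v-z)=0.
\label{ev}
\end{equation}
By (\ref{kin}), these equations conserve $F$. Define
\begin{equation}
\Delta=3B^2-2nAC,\quad R=3B(x-y)+nC(y-z),\quad S=2A(x-y)+B(y-z).
\end{equation}
Where $\Delta\neq0$, the solution of (\ref{ev}) is
\begin{equation}
(u-x,\,v-y)=\frac R\Delta(-B,\,2A),\qquad (u-y,\,v-z)=\frac S\Delta(-nC,\,3B).
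\label{sol}
\end{equation}

\medskip
\noindent{\it Nonstandard singularities.} Let $G=B-nA=2x+2ny-nz$. Then $C=3G-3A+D(D+1)z$, and in the coordinates $(A,G,z)$
\begin{equation}
F=6AG+Nz^2,\qquad \Delta=3G^2+3(D^2-1)A^2-2NAz.
\label{normal}
\end{equation}
Thus $F$ has Lorentzian signature, and frustration means that $\Sigma$ is a hyperboloid of two sheets, $A<0<G$ and $G<0<A$. From (\ref{normal}) we obtain the identity
\begin{equation}
\Delta+\frac D2F=3\Big(G+\frac D2A\Big)^2+\frac{D^2-1}{2}(Dz-2A)^2+\frac{D^2-4}{4}A^2,
\label{sos}
\end{equation}
whose right side is positive definite.

\begin{theorem}\label{T1}
Let $\delta\leqslant0$, with $\gamma_3$ and $\gamma_D$ arbitrary. A solution with $w\neq0$ at one instant (which is automatic for $\delta<0$) has $\Delta>0$, and it extends regularly past any finite time up to which $H$ and $h$ stay bounded. If instead $\delta>0$, then for suitable $\gamma_3$ and $\gamma_D$ a nonempty open set of data evolves into a nonstandard singularity.
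\end{theorem}

\noindent{\it Proof.} For $\delta\leqslant0$, (\ref{sos}) gives $\Delta\geqslant c|w|^2$ on $\Sigma$ with $c>0$. By (\ref{sol}), $u,v=O(|w|)$, and by (\ref{kin}), $|\dot w|=O\big((|H|+|h|)|w|\big)$. On a finite interval with bounded $H$ and $h$, the quantities $a$, $b$ and $|w|$ therefore stay away from $0$ and $\infty$. The equations remain regular, and the solution extends.

For $\delta>0$ consider the ray through $w_0=(nD,\,3-D,\,6)$. At $w_0$,
\[
A=4D,\quad G=0,\quad B=4nD,\quad C=6nD,\quad \Delta=0,\quad F=36N,\quad R=6N(D-3).
\]
The ray meets $\Sigma$. We realize the intersection point with $|H|$ large and $h=Y/H$, by choosing $\gamma_3/a^2$ and $k$ accordingly. The vector field $\Delta\,d/dt$ is smooth, and on $\Delta=0$ it equals $R(2A\partial_h-B\partial_H)$. Its action on $\Delta$ is $R\,[HJ+O(1/H)]$, where
\[
J=(2A\partial_y-2B\partial_x)\Delta=24(D^2-1)A^2-8NAz-24G^2,\qquad J(w_0)=192ND.
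\]
For one sign of $H$, therefore, $d(\Delta^2)/dt$ is smooth and negative near this point. All nearby data with $\Delta\neq0$ reach $\Delta=0$ in finite time with finite $H$ and $h$, while $u-x=-BR/\Delta$ diverges. $\square$

\medskip
\noindent{\it The list of regimes.} From here on $\gamma_3=0$ and $\gamma_D=\pm1$. Equations (\ref{ev}) become
\begin{equation}
2A\dot H+B\dot h=Bh(H-h),\qquad 3B\dot H+nC\dot h=nCk-3BH(H-h),\qquad \dot k=-2hk.
\label{sys}
\end{equation}
We call $(H,h,k)$ with $H>0$ {\it stationary} if the three right sides vanish. There are three kinds of stationary points: de Sitter ($k=0$, $h=H$), flat anisotropic exponential ($k=0$, $B=0$), and static extra dimensions ($h=0$, $R=0$). An {\it expanding phase} is a maximal time interval on which a solution has $H>0$ and $\Delta\neq0$.

At a point of $\Sigma$ with $X=Y=0$ we have
\begin{equation}
\chi=-2n\rho Z-n(n-1)(n-2)Z^2,\quad B=\rho+n(n-1)Z,\quad C=\rho+(n-1)(n-2)Z.
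\label{H0}
\end{equation}
So $BCZ\neq0$ there, unless $\chi$ equals $0$, $\chi_+$ or $(n+2)\rho^2/[n(n-1)]$. We call these three values {\it exceptional}.

\begin{theorem}\label{T2}
Let $\chi$ be nonexceptional, and let $t_*$ be either end of an expanding phase. As $t\to t_*$, one of the following holds.
\begin{enumerate}
\item[(i)] $t_*$ is infinite, and $(H,h,k)$ converges to a stationary point.
\item[(ii)] $t_*$ is finite, $H\to0$, and $w$ converges. If $\lim Y\neq0$, then $\gamma_D=-1$, $b\to0$ and $\dot b^2\to1$, as in the Milne universe.
\item[(iii)] $t_*$ is finite, $H$, $h$ and $k$ converge, and $\Delta\to0$. This requires $\delta>0$.
\item[(iv)] $t_*$ is finite, $(t-t_*)H\to p_a\neq0$ and $(t-t_*)h\to p_b$. The exponents belong to a finite list that depends only on $D$, and either $3p_a+Dp_b=3$ or $p_b=1$. At a future end $p_a<0<p_b$, so that $b\to0$.
\end{enumerate}
For exceptional $\chi$ the same holds at the future end, except that $t_*$ may be infinite in (ii).
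\end{theorem}

\noindent{\it Proof.} The map $(H,h,k)\mapsto w$ is a diffeomorphism from $H>0$ onto $X>0$. By (\ref{kin}) and (\ref{sol}), $H\Delta\,d/dt$ is the polynomial vector field
\begin{equation}
W=\big(-2XBR,\ \ 2XAR-nYCS,\ \ 6YBS\big).
\label{W}
\end{equation}
Its quartic part $W_0$ is obtained by replacing $X,Y$ with $x,y$.

We use the Poincar\'e compactification~\cite{Perko}, which adds one point at infinity for each ray. The closure $\bar\Sigma$ consists of $\Sigma$ and the two circles of rays of the cone $F=0$. Apart from the vertex in the case $\delta=0$, it is a planar analytic surface with boundary. The field $(1+|w|^2)^{-3/2}W$ extends analytically to it. The boundary and the set $X=0$ are invariant, and the zeros on the boundary are the rays where $W_0$ is parallel to $w$.

\smallskip
{\it Step 1. At infinity there are finitely many zeros with $x\geqslant0$, and $W_0\neq0$ at each of them.}
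On the cone $F=0$ we have $\Delta>0$ by (\ref{sos}), so (\ref{ev}) determines $u$ and $v$.

There are four rays with $x=0$, and $yz\neq0$ on them. The values
\begin{equation}
u-y=-\tfrac12(D+1)y,\qquad v-z=-\tfrac14(D+1)z
\label{corner}
\end{equation}
turn the left sides of (\ref{ev}) into $-F/4$ and $-(D+1)F/4$, so they are the solution. Hence $W_0=-\frac12(D+1)y\Delta\,w\neq0$.

For $x>0$ write $w=(H^2,Hh,h^2+k)$ with $H>0$. Then $W_0$ is the system (\ref{sys}) with $\kappa=0$. It is parallel to $w$ when $\dot H=\varepsilon H^2$, $\dot h=\varepsilon Hh$ and $\dot k=2\varepsilon Hk$ for some $\varepsilon$. We must show that $\varepsilon\neq0$.

If $k\neq0$, then $\varepsilon=-h/H$, $u=x-y$ and $v=0$. The second equation (\ref{ev}) reads $nCz=3B(x-2y)$, which gives $0=F=3x(2A+B)$. Consequently
\begin{equation}
G=-(D+1)A,\qquad nDz^2=6A^2,\qquad 2x=D(nz-2A),\qquad 2y=A-nz.
\label{curved}
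\end{equation}
Since $n|z|>2|A|$ for $D\geqslant4$, the condition $x>0$ forces $z>0$ and $y<0$. There are thus two {\it curved rays}, one for each sign of $A$. Both have $h<0$ and $\varepsilon>0$.

If $k=0$, the equation $F=0$ leaves finitely many {\it Kasner rays}, which are the known power laws of pure Gauss-Bonnet gravity~\cite{Der,DFB}. With $\theta=3H+Dh$ one has the identity
\[
F=\theta\,(2AH+Bh)+3Bh(H-h).
\]
On these rays $h\neq H$. If $h\neq0$ then $2AH+Bh\neq0$, because otherwise $A=B=\Delta=0$. The first equation (\ref{sys}) then gives
\begin{equation}
\varepsilon=-\theta/(3H).
\label{kasner}
\end{equation}
For $h=0$ the second equation (\ref{sys}) gives the same value, $\varepsilon=-1$. Finally, $\theta=0$ would imply $B=-(D^2+15D-18)h^2/9\neq0$ and hence $F\neq0$. So $\varepsilon\neq0$.

Since $W_0$ is even, it has no zero at all on the cone $F=0$ except the origin.

\smallskip
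{\it Step 2. $W$ has finitely many zeros on $\Sigma$ with $X\geqslant0$.}
By (\ref{sys}) and (\ref{W}), such a zero satisfies one of
\[
\Delta=R=0,\qquad A=B=0,\qquad B=C=0,\qquad x=y=z,\qquad X=Y=0,
\]
or one of
\[
Y=R=0,\qquad X=S=0,\qquad B=XZ-Y^2=0.
\]
The form $\Delta$ is nondegenerate, and $R$ is not a multiple of it because $R(w_0)\neq0$. So the first four conditions define finitely many lines through the origin. On these lines $F>0$ away from the origin, and each meets $\Sigma$ at most twice. So does the line $X=Y=0$.

Each of the last three conditions, together with (\ref{con}), defines the intersection of two conics in a plane. If the intersection were infinite, the conics would share a component, and hence a complex point at infinity. This point is real, because $F$ is indefinite on each of the planes $y=0$, $x=0$ and $B=0$. At this point $W_0=0$; in the third case this follows from $W_0|_{B=0}=(0,-2nAC(xz-y^2),0)$. This contradicts Step 1.

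\smallskip
{\it Step 3. A contracting area form.}
On the space with coordinates $(H,h,\beta=\ln b)$, consider
\begin{align}
\sigma&=b^D\big[2A\,dH+B\,dh+B(h-H)\,d\beta\big]\nonumber\\
&=b^{D-1}\big[2A\,d(bH)+B\,d(bh)-(2A+B)H\,db\big].
\label{sigma}
\end{align}
The definitions give $\partial_HB=2\partial_hA=4(H+nh)$ and
\begin{equation}
DA-B=2(h-H)(H+nh)+2nk,\qquad C-B=4X+2(n-3)Y-2(n-1)Z.
\label{rel}
\end{equation}
Using these relations one finds
\begin{equation}
d\sigma=b^D\,d\beta\wedge(3B\,dH+nC\,dh).
\end{equation}
Moreover,
\begin{equation}
\tfrac14dF=3H(2A\,dH+B\,dh)+h(3B\,dH+nC\,dh)-nCk\,d\beta,
\label{dF}
\end{equation}
so that
\begin{equation}
3B\,\partial_hF-nC\,\partial_HF=12H\Delta.
\label{jac}
\end{equation}
Hence $d\sigma\wedge dF\neq0$ where $H\Delta\neq0$, and there $\mu=-d\sigma/(3H)$ is an area form on $\Sigma$. Let $V=d/dt$. The second equation (\ref{sys}) and $dF=0$ give $\iota_Vd\sigma=-3H\sigma$ on $\Sigma$. Therefore
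\begin{equation}
\iota_V\mu=\sigma,\qquad \mathcal L_V\mu=-3H\mu.
\label{div}
\end{equation}
Thus $\sigma$ measures the flux of $V$, and the divergence of $V$ is $-3H<0$.

\smallskip
{\it Step 4. Closed curves bound regular discs.}
To use (\ref{div}) in the manner of Bendixson and Dulac, we must control the interior of a closed curve.

If $B=0$ at some instant of an expanding phase, then $AC\neq0$, and (\ref{ev}) gives $u=x$ and $v=z$. By (\ref{kin}), $\dot B=4nHk$ at that instant. This has a fixed sign, so $B$ vanishes at most once. Near each end, the orbit therefore stays in one component $P$ of $\Sigma\cap\{B\neq0\}$. With $\tilde A=A-B/(2n)$ we have
\[
F=Nz^2-6n\tilde A^2+\frac{3B^2}{2n}.
\]
So $P$ is a graph over a component of $\{Nz^2-6n\tilde A^2<M\delta\}$, and is homeomorphic to a plane.

Let $\Gamma\subset P$ be a Jordan curve on which $X>0$, $\Delta\neq0$ and $k\neq0$, and let $U\subset P$ be the closed disc that it bounds. We claim that the same three conditions hold on $U$.

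First, the field $(0,-nC,6B)$ is tangent to $\Sigma$, preserves $X$, and changes $z$ at a rate bounded away from zero on $U$. It carries each point of $U$ to $\Gamma$, so $X>0$ on $U$.

Second, $\Delta>0$ on $P$ if $\delta\leqslant0$. If $\delta>0$, we use that $F>0$ on the cone $\Delta=0$, by (\ref{sos}). The two nappes of this cone cut $\Sigma$ in two closed curves. Each curve contains a point with $A=B=0$, which lies outside $P$. As it misses $\Gamma$, it misses $U$.

Third, by (\ref{jac}), $k$ has no critical point in $U$. So $k$ has a fixed sign on $U$, and the maximum of $|k|$ over $U$ is attained on $\Gamma$.

\smallskip
{\it Step 5. At each end the orbit converges in $\bar\Sigma$.}
This is clear if the end is reached at a finite value of the parameter of the extended field. Otherwise let $L$ be the limit set, which is compact and connected, and suppose that $L$ is not a point. By Steps 1 and 2, the points where the field is nonzero are dense in $L$. Let $p$ be one of them, and let $T$ be a short analytic transversal at $p$.

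By (\ref{div}) and Step 4 the orbit is not periodic. By the usual monotonicity lemma for planar flows~\cite{Perko}, it crosses $T$ in a monotone sequence $p_j\to p$. After multiplication by powers of $(1+|w|^2)^{-1/2}$, the functions $B$, $X$, $\Delta$ and $XZ-Y^2$ are analytic on $T$. They are nonzero at the $p_j$, so for large $j$ they have no zero on the segment $[p_j,p_{j+1}]$. This segment and the orbit arc with the same endpoints bound a disc $U_j$ as in Step 4. By (\ref{div}) the flow enters $U_j$ through the segment, with flux
\[
\Phi_j=3\int_{U_j}H\,|\mu|.
\]
In particular, $U_j$ is invariant towards the future.

{\it Future end.} Here $p$ is interior to every $U_j$. The part of $T$ beyond $p$ does not meet the boundary of $U_j$. It therefore lies in every $U_j$, together with its forward flow, and $\Phi_j$ has a positive lower bound. But the segments shrink to $p$, where $\sigma$ is smooth, so $\Phi_j\to0$. This is a contradiction.

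{\it Past end.} Here $U_j\subset U_{j+1}$. So $\sum\Phi_j=\infty$, and $\sigma$ is not integrable along $T$. Let $\mathcal Z\subset\bar\Sigma$ be the zero set of $(XZ-Y^2)/(1+|w|^2)$. We have
\[
\big(b^2,\ b^2H^2,\ b^2h^2,\ b^2A,\ b^2B\big)=\frac{(X,\ X^2,\ Y^2,\ XA,\ XB)}{|XZ-Y^2|}.
\]
If $p\notin\mathcal Z$, these five functions are analytic on $T$ up to $p$. Then $b$, $bH$ and $bh$ have bounded variation, and their differentials have bounded coefficients in (\ref{sigma}), because $D\geqslant4$. So $\sigma$ would be integrable. We conclude that $L\subset\mathcal Z$.

Only finitely many points of $\mathcal Z$ lie at infinity or on $X=0$. We may therefore choose $p$ finite with $X>0$, so that $k\to0$ on the segments. The maximum of $|k|$ over $U_j$ does not decrease with $j$. By Step 4, for large $j$ it is attained inside the orbit arc, at a point $q_j$ where $h=0$. Thus $Y=0$ at $q_j$, and $|Z|$ is bounded below there. An accumulation point $q\in L\subset\mathcal Z$ of the $q_j$ is then either a finite point with $X=Y=0$, or the ray $(1,0,0)$.

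In both cases $q$ is a node. In the first, $\chi$ being nonexceptional, $X$ and $Y$ are local coordinates, and (\ref{W}) has the nonzero eigenvalues $2nBCZ$ and $nBCZ$. In the second, $1/H^2$ and $k/H^2$ are local coordinates, and by (\ref{kasner}) both have logarithmic derivative $(2+o(1))H$. A limit set that contains a node is that node. This is again a contradiction.

\smallskip
{\it Step 6. The possible limits.}
Suppose first that the limit is finite with $X>0$, so that $H$, $h$ and $k$ converge. If $t_*$ is finite, maximality gives $\Delta\to0$, and Theorem~\ref{T1} gives $\delta>0$. This is (iii). If $t_*$ is infinite, we use that a convergent function cannot have a derivative with a nonzero limit. Applied to $k$, this gives $hk\to0$. Since $2\partial_hA=\partial_HB$ and $3\partial_hB=n\partial_HC$, the first two left sides in (\ref{sys}) are time derivatives of polynomials in $H,h,k$, up to multiples of $hk$. The right sides therefore vanish in the limit, which is (i).

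Suppose next that the limit is finite with $X=0$. If $\lim Y\neq0$, then $|h|\to\infty$ and $k=Z-h^2\to-\infty$. So $\gamma_D=-1$, $b\to0$ and $\dot b^2=1+Zb^2\to1$, and $t_*$ is finite. If $Y\to0$, then $\Delta\dot H=-BR\to nBCZ$. For nonexceptional $\chi$ this bounds $|\dot H|$ below, so $t_*$ is finite. This is (ii).

The limit cannot be a ray with $x=0$. There we would have $|Y|\to\infty$ and $H/h=X/Y\to0$. Since $v=O(|Y|)=o(h^2)$, also $\dot h=-(1+o(1))h^2$. Then (\ref{kin}), (\ref{corner}) and $H/h=Y/h^2$ give
\[
\frac{d}{dt}\ln|Y|=-h\Big(\frac{D+1}{2}+o(1)\Big),\qquad
\frac{d}{dt}\ln\Big|\frac Hh\Big|=-h\Big(\frac{D-3}{2}+o(1)\Big).
\]
The two rates have the same fixed sign, which is incompatible with the two limits.

Finally, at a curved or Kasner ray we have $1/H\to0$ and $d(1/H)/dt\to-\varepsilon\neq0$, while $h/H$ converges. So $t_*$ is finite, $p_a=-1/\varepsilon$ and $p_b=p_a\lim h/H$. Step 1 gives $p_b=1$ or $3p_a+Dp_b=3$. At a future end $\varepsilon>0$, which for both kinds of ray implies $\lim h/H<0$. This is (iv). $\square$

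\medskip
\noindent{\it The basin of compactification.} For $\gamma_D=-1$ the left side of (\ref{criterion}) is $A$.

\begin{theorem}\label{T3}
A solution with constant $H=H_c>0$, constant $b=b_c$ and $\gamma_D=-1$ exists if and only if (\ref{region}) holds, and then $H_c$ and $b_c$ are unique. For these couplings neither $H$ nor $A$ can vanish on a solution, and every solution with $H>0$ and $\gamma_D=\pm1$ behaves as follows.
\begin{enumerate}
\item[(a)] If $\gamma_D=-1$ and $A<0$, it exists for all later times, and $(H,\dot b,b)\to(H_c,0,b_c)$.
\item[(b)] Otherwise $b\to0$ at a finite future time.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} We begin with existence. This was studied in~\cite{CGPT}, and we derive it here in the form that the global argument needs. For $h=0$ the constraint and the equation $R=0$ are
\begin{gather}
\chi=-12XA-2n\rho k-n(n-1)(n-2)k^2,\qquad A=\rho/D+nk,\label{st1}\\
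3X(2X+\rho)+nk\big[-\rho+3(n-3)X-(n-1)(n-2)k\big]=0.\label{st2}
\end{gather}
For $k=-\nu<0$, equation (\ref{st2}) reads
\[
\rho=g(X,\nu)\equiv\frac{n(n-1)(n-2)\nu^2+3n(n-3)X\nu-6X^2}{3X+n\nu}.
\]
Differentiation gives
\begin{align*}
(3X+n\nu)^2\,\partial_Xg&=-6(3X^2+2nX\nu+n\nu^2)<0,\\
(3X+n\nu)^2\,\partial_\nu g&=3n(3n-7)X^2+n(n-1)(n-2)(6X\nu+n\nu^2)>0.
\end{align*}
At fixed $X$, the function $g$ increases from $-2X$ to $\infty$. For given $\rho$, the solutions thus form one increasing graph $\nu(X)$ over $X>\max(0,-\rho/2)$.

On this graph $3BX=-nC\nu$, and $C>B$ by (\ref{rel}). Hence $B<0<C$, and $DA=B-2X-2n\nu<-2X$. It follows that $d\chi=-12A\,dX+2nC\,d\nu$ is positive along the graph, and that $\chi\to\infty$. If $\rho\geqslant0$ the graph starts at $X=0$, $\nu=\rho/[(n-1)(n-2)]$, where $\chi=\chi_+$. If $\rho\leqslant0$ it starts at $X=-\rho/2$, $\nu=0$, where $\chi=\chi_-$. This proves the first statement, and shows that the solution has $A<0$.

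Now assume (\ref{region}). Then $F<0$, so $A\neq0$ by (\ref{normal}). Minimizing over $Z$ gives
\begin{equation}
F\geqslant M\kappa^2-\chi_+>M\delta\qquad\text{on the line }X=Y=0.
\label{line}
\end{equation}
This line misses $\Sigma$, so $H\neq0$. In particular $\chi$ is nonexceptional.

Next we show that there is no other stationary point with $h\geqslant0$. Consider first $k>0$, so that $h=0$. If $A\geqslant0$, then (\ref{st1}) gives $\chi\leqslant\chi_+$. If $A<0$, then $\rho<0$ and $nDk<|\rho|$. The bracket in (\ref{st2}) is then positive, so $X<|\rho|/2$, and (\ref{st1}) gives
\[
\chi<6|\rho|\big(|\rho|/D-nk\big)+2n|\rho|k<\chi_-.
\]
Both cases contradict (\ref{region}).

Consider now $k=0$. De Sitter space is excluded by $\delta<0$. If $B=0$ and $h\geqslant0$, then $\rho=-[2H^2+4nHh+n(n-1)h^2]<0$ and
\[
DA=2(h-H)(H+nh),\qquad D(D+1)z=2(h-H)\big(H+(2n+1)h\big).
\]
Hence $D|A|\leqslant|\rho|$ and $(D+1)|z|\geqslant|A|$. Therefore
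\[
F=Nz^2-6nA^2\geqslant-\frac{n(5D+6)}{D+1}\,\frac{\rho^2}{D^2}=M\kappa^2-\chi_-,
\]
which again contradicts (\ref{region}).

We now apply Theorem~\ref{T2} at the future end. Case (iii) does not occur. A stationary point with $h<0$ cannot be a future limit, since $|k|$ would grow exponentially. So in case (i) the limit is the static hyperbolic solution, which requires $\gamma_D=-1$ and $A<0$. In case (ii), $\lim Y\neq0$ by (\ref{line}). Thus $b\to0$ at a finite time in both (ii) and (iv). This proves (b).

To prove (a), we exclude (ii) and (iv) on the sheet $A<0<G$ with $k<0$. In case (ii), $b\to0$ forces the limit point $w$ to have $X=0$ and $Y<0$. The vector $e=(0,\,n-2,\,-6)$ has
\[
F(e)=-12n(n-2)(n+1)<0,\qquad A(e)<0.
\]
So $e$ and $w$ lie in the same component of the Lorentzian cone $F<0$, and $F(w+se)<F(w)=M\delta$ for all $s>0$. For one such $s$ the point $w+se$ has $X=Y=0$, contradicting (\ref{line}).

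In case (iv) the limiting ray has $A\leqslant0\leqslant G$, $xz\leqslant y^2$ and $\varepsilon>0$. On the curved ray with $A=-1$, however, (\ref{curved}) gives
\[
4(xz-y^2)=2(D+1)z+11-6n/D>0.
\]
On a Kasner ray $z\geqslant0$, so
\[
2H\theta=2(3x+Dy)=3G-(2D-3)A+2nDz\geqslant0,
\]
and $\varepsilon\leqslant0$ by (\ref{kasner}). Neither ray is possible, and only case (i) remains. $\square$

\medskip
The convergence in (a) survives a small curvature of three-space. The linearization at $(H_c,b_c)$ has eigenvalues with negative real parts~\cite{CGPT,DFL}. Adding $\gamma_3/a^2$ as a variable adds the eigenvalue $-2H_c$. By continuous dependence, all data sufficiently close to a given compact subset of the basin, with $|\gamma_3|/a^2$ small, converge to the same solution.

\section{Discussion and comments}

The numerical survey of~\cite{CGP2} has been replaced by a classification that holds for every $D\geqslant4$. By Theorem~\ref{T2}, an expanding phase that lasts forever converges to a stationary point, or has $H\to0$ at one of three special values of the couplings. It cannot approach a limit cycle or a heteroclinic cycle. By Theorem~\ref{T3}, the static hyperbolic solution, known so far as a local attractor, attracts exactly the expanding data with $\gamma_D=-1$ that obey (\ref{criterion}). These data may have arbitrarily large curvature.

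The criterion has a simple meaning. For static extra dimensions, $2c_2A=(D+1)c_1+2(D-1)c_2k$ is the quantity called the effective Newton constant in~\cite{CGP2}. Frustration splits the constraint surface into two sheets, so the time dependent version of this quantity can never change sign. That sign decides between compactification and collapse.

For the Lagrangian $\mathcal R-2\Lambda+\alpha\mathcal L_{GB}$, with $\mathcal R$ the Ricci scalar, the region (\ref{region}) is
\[
\alpha\Lambda<-\frac{D(D-1)}{8(D-2)(D-3)}\quad(\alpha>0),\qquad\qquad \alpha\Lambda<-\frac34\quad(\alpha<0).
\]
It is smaller than the frustrated region, so the sign of the discriminant alone does not fix the regimes. It contains the couplings $\{c_0,c_1,c_2\}=\{1,1,1\}$ used in~\cite{CGP2} for $D=6$ and $D=16$. Theorem~\ref{T3} thus proves two of the observations made there: compactification for $\gamma_D=-1$, and a finite lifetime for $\gamma_D=+1$. On the other hand, some endpoints at frustrated couplings were described in~\cite{CGP2,PT} as nonstandard singularities. Theorem~\ref{T1} shows that a solution with such couplings cannot end with both Hubble rates bounded.

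The results have definite limits. They concern the metric with two scale factors, and they do not remove the tensor ghost found in~\cite{DFL}. Theorem~\ref{T1} allows any $\gamma_3$, but we have not classified the late time behaviour when the curvature of three-space is large. Outside the region (\ref{region}), Theorem~\ref{T2} lists the possible fates without locating the boundaries between their basins.

It would be interesting to know whether an identity like (\ref{sos}) exists for higher Lovelock terms of even order, where frustration is also possible. The constraint is then no longer a quadric, and a different argument would be needed.

\end{document}
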